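# Gravitational-Wave Lensing: Bounds on Multiple Images and Waveform Distortions for Arbitrary Lenses

Claude

*Autonomous unpublished manuscript*

## Abstract

Lensing can split a gravitational-wave signal into images or distort it. The GWTC-4.0 searches found no multiple images and one distorted candidate, GW231123_135430, and left its prior probability of lensing open. Later estimates each assume a family of lens profiles. We prove bounds that hold for every non-negative mass distribution, on any number of lens planes, in the presence of external convergence and shear. For a type I macro-image, (1) the mean flux in delayed images and (2) the frequency-averaged variance of the wave-optics amplification factor are at most $1-e^{-2\tau}$. Here $\tau$ is the mean convergence of the lenses, weighted by the largest stretch of the macrolens. The coefficient 2 is optimal. We also obtain (3) a non-perturbative bound in terms of the matter power spectrum and (4) a bound linear in the lens density for type II and III macro-images. If the lenses make up a fraction $f$ of the matter, a source is distorted as strongly as GW231123 with probability at most $8.3f$ in the field at redshift 1, and at most $60f\mu$ in a type I image of magnification $\mu$. These are ceilings on the prior probability, and we do not compute posterior odds.

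## 1. Introduction

Matter between a gravitational-wave (GW) source and a detector acts on the signal as a linear filter. If the delays between different paths are long compared with the wave period, the filter produces separate images. If they are comparable to it, the filter distorts a single signal (Schneider et al. 1992; Takahashi & Nakamura 2003).

The LIGO–Virgo–KAGRA (LVK) Collaboration looked for both effects in 84 binary black hole signals (Abac et al. 2025a). It found no multiple images, and computed their expected rate for singular isothermal spheres. It found one distorted candidate, GW231123_135430 (hereafter GW231123). For an isolated point mass, the $\log_{10}$ Bayes factor ranges from 0.1 to 3.8 with the waveform model. The prior probability of such lensing was left to future work.

Later studies put the significance near $4\sigma$, or lower once waveform errors are allowed for (Chan et al. 2025; Liu et al. 2026). The signal has been fitted with lenses embedded in a galaxy (Goyal et al. 2025; Shan et al. 2025). Liu et al. (2026) find a mild preference for three images, which an isolated point mass cannot produce.

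The closest work on the prior is by Cheung et al. (2026) and Vujeva et al. (2026). The first treats isolated spherical lenses and notes that an external potential could change its conclusion. The second treats black holes in globular clusters inside an isothermal halo. Both disfavor lensing in their preferred models, but neither constrains lenses outside its own family.

Several general results are available. In geometric optics, flux is conserved on average (Weinberg 1976), and one image is at least as bright as in an empty beam (Schneider 1984). In wave optics, Tanaka & Suyama (2023) showed that causality makes the amplification factor analytic, and Mizuno et al. (2023) derived relations from energy conservation. Its variance is known in the Born approximation and in the first corrections to it (Oguri & Takahashi 2020; Mizuno & Suyama 2022; Nakazono & Suyama 2026). Strong distortions inside a macro-image have been studied numerically (e.g., Zumalacárregui & Shan 2026). Here we combine causality and energy conservation with an entropy inequality. This gives bounds that need neither a lens profile nor an expansion in the potential.

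Section 2 defines the lenses and Section 3 sets up the tools. Sections 4 and 5 bound multiple images and single distorted signals. Section 6 treats GW231123, Section 7 discusses rates, and Section 8 concludes. The longer proofs are in the appendices.

## 2. Lenses and Signals

We divide the matter along the line of sight into a smooth macrolens and a remainder, which we call clumps. The macrolens may be just the homogeneous universe, in which case galaxies and their caustics count as clumps.

The clumps lie on $N$ planes. In plane $k$ they have convergence $\kappa_k\ge0$, mean convergence $\bar\kappa_k$, and potential $\psi_k$ with $\nabla^2\psi_k=2(\kappa_k-\bar\kappa_k)$ and zero mean. The sheet $\bar\kappa_k$ is counted in the macrolens. We scale angles by $[(1+z_k)D_kD_s/(cD_{ks})]^{1/2}$, so that $\psi_k$ is a time. A point of redshifted mass $M^z$ then has potential $t_M\ln|x|$, with $t_M=4G_{\rm N}M^z/c^3$.

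Let $y=(y_1,\dots,y_N)\in\mathbb R^{2N}$ list the points where the macro-ray crosses the planes. A path through the points $x$ has delay

$$T(x,y)=\tfrac12(x-y)\cdot A(x-y)-\Psi(x),\qquad \Psi(x)=\sum_k\psi_k(x_k).\tag{1}$$

The invertible symmetric matrix $A$ is the Hessian of the macrolens delay, and we write $G=A^{-1}$. The macro-image is of type I when $G>0$. For one plane, $A$ has eigenvalues $1-\kappa\pm|\gamma|$. For an unperturbed universe, every diagonal $2\times2$ block $G_{kk}$ is the identity.

Relative to the macro-image, the multi-plane diffraction integral (Yamamoto 2003; Feldbrugge 2020) is

$$F(\omega,y)=\frac{\int e^{i\omega T(x,y)}\,dx}{\int e^{i\omega x\cdot Ax/2}\,dx}=\big[P_G(\omega)\,e^{-i\omega\Psi}\big](y).\tag{2}$$

Here $P_G(\omega)$ multiplies the Fourier mode $q$ by $\exp(-iq\cdot Gq/2\omega)$.

We make three assumptions:

1. Equation (2) describes the propagation.
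2. The macrolens is quadratic across the field of clumps, as in Eq. (1).
3. Each plane is periodic, with a cell of any size and content, and the $y_k$ are independent and uniform in their cells.

Clumps may cluster in any way within a plane. Brackets $\langle\cdot\rangle$ denote the cell average, and $\|g\|^2=\langle|g|^2\rangle$. For real $\omega$ the operator $P_G$ is unitary, so $\langle|F|^2\rangle=1$. The $\kappa_k$ are smooth unless we say otherwise.

For $G>0$, let $h_k$ be the largest eigenvalue of $G_{kk}$, and define

$$\tau=\sum_kh_k\bar\kappa_k,\qquad \kappa_e(x)=\sum_kh_k\,[\kappa_k(x_k)-\bar\kappa_k],$$

$$\Lambda(\lambda)=\ln\langle e^{-\lambda\kappa_e}\rangle,\qquad \eta=\inf_{\lambda>2}\frac{\Lambda(\lambda)}{\lambda-2}.\tag{3}$$

Without a macrolens, $\tau$ is the usual microlensing optical depth and $\kappa_e$ is the Born convergence. For one plane, $\tau=\bar\kappa/a$, where $a$ is the smallest eigenvalue of $A$. Since $\kappa_e\ge-\tau$, we have $\Lambda(\lambda)\le\lambda\tau$. Letting $\lambda\to\infty$ gives

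$$\eta\le\tau.\tag{4}$$

## 3. Analysis Framework

### 3.1. Measure of Distortion

Let $p(\omega)$ be a bounded probability density on a bounded band of positive frequencies, with root-mean-square frequency $\bar\omega$. A constant amplitude, phase and time shift do not count as distortion, so we set

$$\delta^2(y)=\inf_{\alpha\in\mathbb C,\;t_0\in\mathbb R}\int|F-\alpha e^{i\omega t_0}|^2\,p\,d\omega,\qquad \Delta^2=\langle\delta^2\rangle.\tag{5}$$

Suppose $p$ is the normalized spectrum of the squared signal-to-noise ratio (SNR) of a macro-image with SNR $\rho$. Then $\rho\delta$ is the residual SNR left by an undistorted template. Refitting the binary can only lower it. We also use the fractional distortion $\epsilon=\delta^2/m$, where $m=\int|F|^2p\,d\omega$.

**Lemma 1.** *For any two potentials, $|\Delta[\Psi]-\Delta[\Psi']|\le\bar\omega\,\|\Psi-\Psi'\|$.*

*Proof.* The quantity $\delta$ is the distance from $F$ to a fixed set, so it is 1-Lipschitz in $F$. By unitarity, $\|F-F'\|=\|e^{-i\omega\Psi}-e^{-i\omega\Psi'}\|\le\omega\|\Psi-\Psi'\|$. ∎

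Smoothing a mass distribution preserves $\bar\kappa_k$, and the smoothed potentials converge in $L^2$. Bounds on $\Delta$ in terms of $\bar\kappa_k$ therefore extend to all non-negative measures, including point masses.

### 3.2. Causality and Energy Conservation

For a continuous periodic potential $U$ and $G>0$, define

$$Q_GU(y)=\max_x\big[U(x)-\tfrac12(x-y)\cdot G^{-1}(x-y)\big],$$

$$K(\omega)=e^{i\omega Q_GU}\,P_G(\omega)\,e^{-i\omega U}.\tag{6}$$

The first arrival time is $-Q_GU$. Thus $\Phi_G(\omega)=K(\omega)1$ is the amplification factor measured from the first arrival. It is positive at imaginary frequency $\omega=is$.

**Lemma 2.** *For $\operatorname{Im}\omega>0$, the operator $K(\omega)$ is holomorphic and has norm at most 1.*

The proof is in Appendix A. For $s>0$, define a probability density on $\omega>0$ and the associated variance:

$$w_s(\omega)=\frac2\pi\frac{s}{s^2+\omega^2},\qquad V_s[G]=\int_0^\infty\|\Phi_G(\omega)-\Phi_G(is)\|^2\,w_s\,d\omega.$$

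**Lemma 3.** *The following sum rules hold:*

$$V_s[G]=1-\|\Phi_G(is)\|^2,\qquad \int_0^\infty\|\Phi_G(\omega)-1\|^2\,w_s\,d\omega=2\big(1-\langle\Phi_G(is)\rangle\big).\tag{7}$$

*If $H>G>0$, then $V_s[G]\le V_s[H]$.*

*Proof.* By Lemma 2, $\Phi_G$ is bounded and holomorphic, so it is the Poisson integral of its boundary values. Since $\Phi_G(-\omega)=\overline{\Phi_G(\omega)}$, this gives $\int_0^\infty\operatorname{Re}\Phi_G\,w_s\,d\omega=\Phi_G(is)$. Expanding the squares and using $\|\Phi_G(\omega)\|=1$ gives Eq. (7).

Next, $P_H=P_{H-G}P_G$, and completing a square gives $Q_H=Q_{H-G}Q_G$. Hence $\Phi_H=K'\Phi_G$, where $K'$ is the operator (6) for the potential $Q_GU$ and the matrix $H-G$. Lemma 2 gives $\|\Phi_H(is)\|\le\|\Phi_G(is)\|$. ∎

Further propagation therefore never reduces the variance. To pass from $w_s$ to the band we use

$$C=\inf_{s>0}\,\sup_\omega\frac{p(\omega)}{w_s(\omega)}\ge1.\tag{8}$$

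### 3.3. The First-Arrival Map

Let $U$ be smooth, and let $x_*(y)$ be the maximizer in Eq. (6), which is unique for almost every $y$. Let $\xi$ be a centered Gaussian vector with covariance $G/s$, and put

$$u(x)=s\,[\mathbb E\,U(x+\xi)-U(x)].$$

This function has $\langle u\rangle=0$. Substituting $x=x_*+\xi$ in the diffraction integral and applying Jensen's inequality gives

$$\Phi_G(is,y)=\mathbb E\exp\big\{s[U(x_*+\xi)-U(x_*)-\xi\cdot\nabla U(x_*)]\big\}\ge e^{u(x_*)}.\tag{9}$$

Now take $U=\Psi$, with block-diagonal Hessian $M$, and a matrix $H>0$ in place of $G$. The points that arrive first for some source form the set

$$\mathcal C_H=\big\{x:\ \Psi(x+\xi)\le\Psi(x)+\xi\cdot\nabla\Psi(x)+\tfrac12\xi\cdot H^{-1}\xi\ \text{ for all }\xi\big\}.\tag{10}$$

Their source positions are $y=x-H\nabla\Psi(x)$. By the area formula, $x_*(y)$ has probability density $\varrho=1_{\mathcal C_H}\det(I-HM)$.

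**Lemma 4.** *Suppose that $H_{kk}=h_kI_2$ for every $k$. Then for all $\lambda>2$ and $s>0$,*

$$\langle\ln\varrho(x_*)\rangle\le\frac{2\Lambda(\lambda)}{\lambda-2},\qquad \langle u(x_*)\rangle\ge-\frac{\Lambda(\lambda)}{\lambda-2}.\tag{11}$$

The proof is in Appendix B. A given $G>0$ need not have isotropic diagonal blocks, but it is dominated by a matrix that does:

$$H=G+\operatorname{diag}_k(h_kI_2-G_{kk})+\varepsilon I.\tag{12}$$

This replaces $h_k$ by $h_k+\varepsilon$. At fixed $\lambda$, the function $\Lambda$ is continuous in $\varepsilon$. Below we let $\varepsilon\to0$ and then minimize over $\lambda$.

## 4. Bounds on Multiple Images

In geometric optics the images solve $x-G\nabla\Psi(x)=y$. Their fluxes relative to the macro-image are $\mu_j=|\det(I-GM)|^{-1}$. We label the first arrival $j=1$.

**Theorem 1.** *For every type I macro-image,*

$$\Big\langle\sum_{j\ge2}\mu_j\Big\rangle\le1-e^{-2\eta}\le1-e^{-2\tau}.\tag{13}$$

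*Proof.* Write $|\mathcal C|$ for the fraction of the cell occupied by a set $\mathcal C$. By the area formula, the left side is at most $1-|\mathcal C_G|$. For the matrix (12) we have $G^{-1}\ge H^{-1}$, so $\mathcal C_G\supset\mathcal C_H$. Jensen's inequality gives

$$|\mathcal C_H|\ge\langle1/\varrho(x_*)\rangle\ge e^{-\langle\ln\varrho(x_*)\rangle}.$$

Lemma 4 and Eq. (4) complete the proof. ∎

For one plane without shear, an inequality of this kind follows from flux conservation and Schneider (1984). Theorem 1 also allows external tidal fields in all planes, and its first form depends only on the one-point distribution of $\kappa_e$.

## 5. Bounds on Single Distorted Signals

### 5.1. Type I Macro-Images

**Theorem 2.** *For every type I macro-image and every $s>0$,*

$$V_s[G]\le1-e^{-2\eta}\le1-e^{-2\tau}.\tag{14}$$

*Consequently $\Delta^2\le2C\eta\le2C\tau$. The bound $\Delta^2\le2C\tau$ holds for arbitrary non-negative mass measures.*

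*Proof.* Take $H$ from Eq. (12). Lemma 3, Jensen's inequality and Eq. (9) give

$$V_s[G]\le1-\|\Phi_H(is)\|^2\le1-e^{2\langle\ln\Phi_H(is)\rangle}\le1-e^{2\langle u(x_*)\rangle}.$$

Lemma 4 then gives Eq. (14). In Eq. (5), choose $\alpha=\Phi_G(is,y)$ and let $t_0$ be the first arrival time. This gives $\Delta^2\le V_s\sup(p/w_s)$, and we minimize over $s$. Lemma 1 gives the last statement. ∎

### 5.2. Optimality

The coefficient 2 in Eqs. (13) and (14) cannot be lowered for any single-plane type I macro-image. Take $A=\operatorname{diag}(a,b)$ with $0<a\le b$. Up to a constant, let $\psi=-\bar\kappa\,d(x_1)^2$, where $x_1$ is now the first Cartesian coordinate and $d$ is the distance to $L\mathbb Z$. This is the potential of parallel filaments with mean convergence $\bar\kappa$.

The delay $T$ is the minimum of quadratics $T_j$, each with curvature $a+2\bar\kappa$ along $x_1$. The minimum value of $T_j$ is $\beta(y_1-jL)^2$, with $\beta=a\bar\kappa/(a+2\bar\kappa)$. From $e^{-sT}\le\sum_je^{-sT_j}$ we obtain

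$$\Phi_G(is,y)\le(1+2\tau)^{-1/2}\sum_je^{-s\beta[(y_1-jL)^2-d(y_1)^2]}.$$

As $sL^2\to\infty$, the sum stays bounded and tends to 1 almost everywhere. Equation (7) gives

$$\liminf V_s\ge\frac{2\tau}{1+2\tau}.\tag{15}$$

The first image has flux $1/(1+2\tau)$ almost everywhere, so the mean delayed flux also equals $2\tau/(1+2\tau)$. A slight smoothing of the filaments changes both quantities arbitrarily little. The upper and lower bounds agree to first order in $\tau$.

### 5.3. Diffuse Matter and Light Lenses

The bound $2C\tau$ treats stars and diffuse matter as if they were efficient lenses. The form with $\eta$ does better. Split each $\kappa_k$ into two non-negative parts, called heavy and light, with optical depths $\tau_{\rm h}$ and $\tau_{\rm l}$. Let $\hat\kappa_k(q)$ be the Fourier coefficients of the light part.

**Corollary.** *For every type I macro-image and every $R>0$,*

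$$\Delta\le\sqrt{2C}\,\big(\sqrt{\tau_{\rm h}}+2\sigma_R\big)+\bar\omega\,v_R,\tag{16}$$

*where*

$$\sigma_R^2=\sum_{k,q}h_k^2\,|\hat\kappa_k|^2e^{-h_kR^2q^2},\qquad v_R^2=\sum_{k,\,q\ne0}\frac{4|\hat\kappa_k|^2}{q^4}\big(1-e^{-h_kR^2q^2/2}\big)^2.$$

*Suppose instead that the light part consists of independently and uniformly placed objects, and include their positions in the average. Then, in the limit of large cells,*

$$\Delta\le\sqrt{2C\tau_{\rm h}}+2(2C\ln2)^{1/4}\,(\bar\omega\,\bar t_M\,\tau_{\rm l})^{1/2},\tag{17}$$

*where $\bar t_M$ is the mean of $t_M$ weighted by optical depth.*

The proof is in Appendix C. Equation (16) needs only the power spectrum of the light part, with no Gaussianity and no smallness of the phase. The square of the last term of Eq. (17) scales as $\omega t_M\tau_{\rm l}$, like the Born variance of a Poisson field of stars.

### 5.4. Type II and Type III Macro-Images

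When $G$ is not positive, the macro-image is not a local first arrival, and Lemma 3 does not apply directly. Let $J$ rotate every plane by $90^\circ$.

**Theorem 3.** *Let $G$ be any invertible symmetric matrix. Let $H>0$ commute with $J$ and satisfy $-\frac25H\le G\le\frac25H$. Write $H_{kk}=h_kI_2$ and $\tau_H=\sum_kh_k\bar\kappa_k$. Then, for arbitrary non-negative mass measures,*

$$\Delta^2\le16.2\,C\,\tau_H.\tag{18}$$

*For one plane this gives $\Delta^2\le41\,C\bar\kappa/a$, where $a$ is the smallest absolute eigenvalue of $A$.*

A large enough multiple of the identity is always an admissible $H$, and for one plane we take $H=5I/(2a)$. The proof is in Appendix D. We do not claim that these constants are optimal.

## 6. GW231123_135430

### 6.1. Size of the Distortion

The LVK point-mass fits have median redshifted lens mass and impact parameter $(803\,M_\odot,\,0.69)$ for NRSur7dq4 and $(911\,M_\odot,\,0.61)$ for IMRPhenomXPHM-SpinTaylor (Abac et al. 2025a). Both correspond to a delay of 22 ms. The first images have magnifications $\mu_1=1.35$ and $1.43$, and the flux ratios are $r^2=0.26$ and $0.30$. The model-agnostic fits of Liu et al. (2026) give similar delays and ratios.

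The signal lies between about 30 and 80 Hz (Abac et al. 2025b). We take $p$ flat from 32 to 77 Hz, which is one beat period. Choosing $s=2\pi\times77\,{\rm s}^{-1}$ gives $C\le77\pi/45<5.38$, and $\bar\omega=352\,{\rm s}^{-1}$.

The distortion $\delta^2$ is at least the variance of $|F|$ across the band. In the two-image approximation this variance is

$$\mu_1\big(\tfrac12r^2-\tfrac3{32}r^4-\dots\big),$$

whatever the relative Morse phase. For the two fits it gives $\delta^2\gtrsim0.165$ and $0.20$, and $\epsilon\gtrsim0.097$ and $0.109$.

We therefore adopt the threshold $0.09$ for both $\delta^2$ and $\epsilon$. For geometric images we adopt the threshold $0.2$ for the delayed flux. The two-image approximation is used only to choose these thresholds, and the bounds scale inversely with them.

### 6.2. Bounds on the Prior Probability

Markov's inequality gives $\Pr(\delta^2\ge0.09)\le\Delta^2/0.09$, and similarly for the delayed flux. It remains to bound $\tau$ when the clumps make up a fraction $f$ of the matter.

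In the field, with $\chi$ the comoving distance in flat $\Lambda$CDM,

$$\tau=\frac{3f\Omega_mH_0^2}{2c^2}\int_0^{\chi_s}\frac{\chi(\chi_s-\chi)}{\chi_s}(1+z)\,d\chi\le\frac{f\Omega_m}{4}\Big(\frac{H_0\chi_s}{c}\Big)^2\Big(1+\frac{z_s}2\Big).\tag{19}$$

The inequality uses $z\le z_s\chi/\chi_s$, which holds because $z(\chi)$ is convex. For $\Omega_m=0.31$ and $z_s=1$ we have $H_0\chi_s/c=0.767$, so $\tau\le0.069f$.

In a single-plane type I image, the eigenvalues of $A$ satisfy $ab=1/\mu$ and $b<2(1-\kappa)$. With $\bar\kappa=f\kappa$, this gives

$$\tau=f\kappa\mu b\le2f\mu\,\kappa(1-\kappa)\le\tfrac12f\mu.\tag{20}$$

**Table 1.** Upper bounds on the probability of lensing as strong as that inferred for GW231123. They hold for clumps of any mass, profile and clustering within a plane.

| Line of sight | Delayed flux $\ge0.2$ | Distortion $\delta^2\ge0.09$ |
|---|---|---|
| Any type I image | $10\,\tau$ | $120\,\tau$ |
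| Field, $z_s=1$ | $0.69\,f$ | $8.3\,f$ |
| Single-plane type I image | $5\,f\mu$ | $60\,f\mu$ |
| Single-plane type II or III image | – | $2500\,\bar\kappa/a$ |

For independently placed light lenses of mean redshifted mass $\bar M^z$, Eq. (17) replaces $\tau$ in the type I entries of the last column by

$$\Big[\sqrt{\tau_{\rm h}}+\big(\tau_{\rm l}\,\bar M^z/140\,M_\odot\big)^{1/2}\Big]^2.\tag{21}$$

For example, field stars with $f=0.01$ and $\bar M^z=3\,M_\odot$ give a probability of at most $1.8\times10^{-3}$ at $z_s=1$.

### 6.3. Possible Astrophysical Systems

For type I images, Table 1 limits the embedded case that Cheung et al. (2026) leave open. An external potential increases the ceiling at most linearly in its magnification. A 1% chance of the observed distortion requires $f\mu\ge1.6\times10^{-4}$, and no choice of binary lenses, dense cores or other geometry avoids this.

Vujeva et al. (2026) place a fraction $3\times10^{-5}$ of the halo mass in globular clusters. They find probabilities rising from $10^{-4}$ to $10^{-2}$ as the magnification threshold rises from 2 to 100. If the clusters trace the matter, our bounds on delayed images at $\mu=2$ and $100$ are $3\times10^{-4}$ and $1.5\times10^{-2}$, for any internal structure. The criteria and spatial distributions differ, so this comparison is only indicative.

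Two scenarios remain unconstrained. Lenses bound to the source violate assumption 3. Dense stellar fields in highly magnified images can make the bounds exceed unity.

## 7. Implications

### 7.1. Rates of Distorted Events

Since $m\epsilon=\delta^2$, we have

$$\langle m\,1_{\epsilon\ge\epsilon_0}\rangle\le\Delta^2/\epsilon_0.\tag{22}$$

The last column of Table 1 thus also bounds the share of the received power that arrives with $\epsilon\ge0.09$. This share includes the magnification by the clumps.

Now consider any population of macro-images with SNRs $\rho_i$, detected or not, each with its own $p$. An event with SNR at least $\rho_0$ and $\epsilon\ge\epsilon_0$ has $\rho_i^2\delta^2\ge\epsilon_0\rho_0^2$. The expected number of such events therefore satisfies

$$\mathcal N\le\frac1{\epsilon_0\rho_0^2}\sum_i\rho_i^2\Delta_i^2,\tag{23}$$

whatever the selection function of the search.

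### 7.2. Strong-Lensing Rates

Take the macrolens to be the homogeneous universe, and let $\rho_i$ be the unlensed SNRs. By Theorem 1, the expected number of delayed images with SNR above $\rho_0$ is at most

$$2\rho_0^{-2}\sum_i\eta_i\rho_i^2.$$

Equation (C1) with $\tau_{\rm h}=0$ gives $2\eta\le8\sum_k\langle\kappa_k^2\rangle$. The second moment of the convergence therefore caps the rate of multiple images, without the isothermal model used by Abac et al. (2025a).

## 8. Conclusion

We have bounded GW lensing without choosing a lens profile.

**Multiple images:** In a type I macro-image, delayed images carry a mean flux of at most $1-e^{-2\tau}$, for any number of planes and any external tidal field.

**Single distorted signals:** The same quantity bounds the wave-optics variance, and its coefficient 2 is optimal. The power spectrum gives a non-perturbative bound for diffuse matter. A bound linear in the lens density holds for macro-images of every type.

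**GW231123:** The prior probability of so large a distortion is at most $8.3f$ in the field at $z_s=1$, and at most $60f\mu$ in a single-plane type I image. These ceilings exceed the predictions of specific models, but they also cover lenses that have not been fitted to the data. They do not change the statistical significance of the event or settle whether it is lensed.

## Data Availability

No strain data were analyzed and no simulations were run. All numbers follow from the formulas above and from the cited values.

## Appendix A. Proof of Lemma 2

Fix functions $g_1,g_2$ of unit norm, and let $k(\omega)=\langle\bar g_1K(\omega)g_2\rangle$. For $\operatorname{Im}\omega>0$, the multiplier of $P_G$ is holomorphic and has modulus at most 1. Hence $k$ is holomorphic there and continuous up to the real axis away from 0. It obeys $|k|\le e^{2\sup|U|\operatorname{Im}\omega}$, and in particular $|k|\le1$ on the real axis.

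On the imaginary axis, $K(is)$ has kernel $(s/2\pi)^N(\det G)^{-1/2}e^{-s\Gamma}$, where

$$\Gamma=\tfrac12(x-y)\cdot G^{-1}(x-y)-U(x)+Q_GU(y)\ge0.$$

For $s\ge1$ we have $e^{-s\Gamma}\le e^{-\Gamma}$, which is at most a constant times a fixed Gaussian in $x-y$. Thus $|k(is)|\le{\rm const}\times s^N$.

For $\varepsilon>0$, the function $e^{i\varepsilon\omega}k(\omega)$ is therefore bounded on both axes and has exponential type. By the Phragmén–Lindelöf theorem (Boas 1954), it is bounded in each of the two quadrants. A bounded holomorphic function in the half-plane is bounded by its boundary values, so its modulus is at most 1. Letting $\varepsilon\to0$ proves the lemma. ∎

## Appendix B. Proof of Lemma 4

On $\mathcal C_H$ the eigenvalues of $I-HM$ are non-negative, so $\det(I-HM)\le e^{-\operatorname{tr}HM}$. Because $M$ is block diagonal and $H_{kk}=h_kI_2$, we have $\operatorname{tr}HM=2\kappa_e$. Put $S=\langle\varrho\ln\varrho\rangle=\langle\ln\varrho(x_*)\rangle$. Then

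$$S\le-2\langle\varrho\kappa_e\rangle.\tag{B1}$$

Bounding an entropy through $\ln\det$ in this way is a device from optimal transport (Talagrand 1996).

The Gibbs inequality states that $\langle\varrho g\rangle\le S+\ln\langle e^g\rangle$ for every bounded $g$. With $g=-\lambda\kappa_e$ it gives $\lambda S/2\le S+\Lambda$. Hence $S\le2\Lambda/(\lambda-2)$.

Differentiating $\mathbb E\,\Psi(x+\sqrt v\,\xi)$ with respect to $v$ gives

$$u(x)=\int_0^1\mathbb E\,\kappa_e(x+\sqrt v\,\xi)\,dv.\tag{B2}$$

So $u$ is an average of translates of $\kappa_e$, and convexity gives $\langle e^{-\lambda u}\rangle\le e^{\Lambda}$. The Gibbs inequality with $g=-\lambda u$ now yields

$$-\lambda\langle\varrho u\rangle\le S+\Lambda\le\frac{\lambda\Lambda}{\lambda-2}.$$

Since $\langle\varrho u\rangle=\langle u(x_*)\rangle$, this is the second inequality in Eq. (11). ∎

## Appendix C. Proof of the Corollary

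Convolve the light part of plane $k$ with a Gaussian of variance $h_kR^2$ per axis. By Lemma 1 and Parseval's theorem, this changes $\Delta$ by at most $\bar\omega v_R$. The heavy part may be taken smooth, again by Lemma 1.

For $X\ge0$, the inequality $e^{-x}\le1-x+x^2/2$ gives (Maurer 2003)

$$\ln\mathbb E\,e^{-\lambda(X-\mathbb EX)}\le\tfrac12\lambda^2\,\mathbb EX^2.$$

Apply this to the smoothed light part of each plane. The heavy part of $\kappa_e$ is at least $-\tau_{\rm h}$, so $\Lambda\le\lambda\tau_{\rm h}+\lambda^2\sigma_R^2/2$. Minimizing over $\lambda$ gives

$$\eta\le\Big(\sigma_R+\sqrt{\tau_{\rm h}+\sigma_R^2}\Big)^2\le\big(\sqrt{\tau_{\rm h}}+2\sigma_R\big)^2.\tag{C1}$$

Theorem 2 now gives Eq. (16).

For independently placed objects, average $\Delta^2\le2C\Lambda/(\lambda-2)$ over their positions at fixed $\lambda$. Jensen's inequality moves this average inside the logarithm. The inequality for $X\ge0$ then applies to each object separately.

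A point mass has integrated convergence $\pi t_M$. After smoothing, the integral of its squared convergence is $\pi t_M^2/(4h_kR^2)$. Its potential changes by $\frac12t_ME_1(|x|^2/2h_kR^2)$, where $E_1$ is the exponential integral and $\int_0^\infty E_1^2=2\ln2$. Summing over objects in large cells gives

$$\sigma_R^2=\frac{\tau_{\rm l}\bar t_M}{4R^2},\qquad v_R^2=\tau_{\rm l}\bar t_MR^2\ln2.$$

An extended object is an average of translated point masses, so it has smaller $L^2$ norms. Minimizing Eq. (16) over $R$ gives Eq. (17). ∎

## Appendix D. Proof of Theorem 3

We propagate forward by $H$ and then backward by $H-G$. The idea that these two steps regularize a function is due to Lasry & Lions (1986).

By Lemma 1 we may take $\Psi$ smooth. Since $\Delta\le1$, we may also assume $\tau_H\le1/8$. Define $\kappa_e$ with the present $h_k$, so that $\kappa_e\ge-\tau_H$.

**Curvature at first arrivals.** On $\mathcal C_H$ we have $M\le H^{-1}$, and hence $JMJ^{\sf T}\le H^{-1}$. Let $\bar K=\operatorname{diag}(\bar\kappa_kI_2)$. Then

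$$M=\operatorname{diag}(\nabla^2\psi_k\,I_2)-JMJ^{\sf T}\ge-2\bar K-H^{-1}.$$

The matrix $H^{1/2}\bar KH^{1/2}$ is non-negative, has trace $2\tau_H$, and commutes with $J$. Its eigenvalues have even multiplicity, so each is at most $\tau_H$.

We now change coordinates so that $H=I$. Then $G$ has operator norm at most $2/5$, and on $\mathcal C_H$,

$$-\tfrac54I\le M\le I,\qquad \operatorname{tr}M=2\kappa_e\ge-2\tau_H.\tag{D1}$$

Let $W=Q_I\Psi$, and evaluate $M$ at $x_*(y)$. By Sard's theorem, the maximizer is unique and non-degenerate for almost every $y$. At such points $W$ has Hessian

$$Z=(I-M)^{-1}-I=M+M^2(I-M)^{-1}.$$

Since $W+|y|^2/2$ is convex, the distributional Hessian of $W$ is $Z$ plus a non-negative singular measure (Evans & Gariepy 1992). This Hessian has zero mean, so $\langle Z\rangle\le0$. With Eq. (D1), it follows that

$$-\langle M\rangle\ge\tfrac49\langle M^2\rangle\ge0,\qquad -\operatorname{tr}\langle M\rangle\le2\tau_H,\qquad \langle\operatorname{tr}M^2\rangle\le\tfrac92\tau_H.\tag{D2}$$

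**Jacobian of the backward step.** Put $B=I-G>0$. Then

$$B^{-1}+Z\ge\big(\tfrac57-1+\tfrac49\big)I>0,\qquad \det(I+BZ)=\frac{\det(I-GM)}{\det(I-M)}.$$

The matrix $X=GM$ has operator norm at most $1/2$. Its logarithmic series gives

$$\ln\det(I-X)\ge-\operatorname{tr}X-0.78\operatorname{tr}X^{\sf T}X,$$

because $\sum_{j\ge2}2^{2-j}/j=4\ln2-2<0.78$. Also $\ln\det(I-M)\le-\operatorname{tr}M$. Equation (D2) therefore gives

$$\langle\ln\det(I+BZ)\rangle\ge-\big(\tfrac45+0.78\cdot\tfrac4{25}\cdot\tfrac92+2\big)\tau_H\ge-3.4\,\tau_H.\tag{D3}$$

Let $W_\varepsilon$ be a mollification of $W$. Its Hessian is at least the mollification of $Z$. The function $\ln\det(B^{-1}+\cdot)$ is increasing and concave, so Eq. (D3) also holds for $j_\varepsilon=\det(I+B\,\nabla\nabla W_\varepsilon)$.

Consider the lens with potential $-W_\varepsilon$ and matrix $B$, and let $\Phi'$ be its amplification factor measured from the first arrival. Its delay function is strictly convex. Hence $y\mapsto y+B\nabla W_\varepsilon(y)$ is a diffeomorphism, with Jacobian $j_\varepsilon$, that sends each first arrival to its source position.

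Apply Eq. (9) to this lens and change variables. Jensen's inequality and $\langle u\rangle=0$ give

$$\langle\Phi'(is)\rangle\ge\langle j_\varepsilon e^{u}\rangle\ge e^{\langle\ln j_\varepsilon\rangle}\ge e^{-3.4\tau_H}.\tag{D4}$$

For the forward step, Eqs. (9) and (B2) give $\Phi_H(is)\ge e^{-\tau_H}$.

**Combining the steps.** Since $P_G=P_{-B}P_H$,

$$F=P_{-B}\,e^{-i\omega W}+P_{-B}\big[e^{-i\omega W}(\Phi_H-1)\big].$$

By unitarity and Eq. (7), the second term has $w_s$-weighted mean square at most $2\tau_H$.

In the first term, replace $W$ by $W_\varepsilon$. The error tends to zero with $\varepsilon$, uniformly across the band. The resulting term is $\overline{\Phi'}$ multiplied by a pure time shift. By Eqs. (7) and (D4), its weighted mean-square distance from that time shift is at most $6.8\tau_H$.

The triangle inequality and Eq. (8) give

$$\Delta^2\le C\big(\sqrt2+\sqrt{6.8}\big)^2\tau_H\le16.2\,C\,\tau_H.\qquad∎$$
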